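\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\herm}{\Phi_{\rm herm}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newenvironment{proof}{\par\medskip\noindent{\em Proof:} }{\hfill$\Box$\par\medskip}
\newcommand{\remark}{\par\medskip\noindent{\it Remark.} }

\title{Positive canonical relations, sums of Gaussians, and Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract}: We characterize the complex linear canonical relations, invertible or not, that are positive relative to two strictly plurisubharmonic quadratic weights. We then prove the Berger--Coburn conjecture for all finite sums $\sum P_je^{Q_j}$, with $P_j$, $Q_j$ polynomials and $\deg Q_j\le2$, assuming only that the Toeplitz form is defined. Every Schatten norm of the operator is comparable to the corresponding Lebesgue norm of its Weyl symbol, with constants polynomial in the number of terms and the degrees. The statement is false for exponents of degree three.

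\medskip\noindent
{\bf Mathematics Subject Classification}: 32U05, 35S30, 47B10, 47B35

\tableofcontents

\section{Introduction and statement of results}

Positivity is the geometric condition that governs the continuity of operators with complex Gaussian kernels. For the real phase space this theory is developed in~\cite{H95}, and positivity relative to a plurisubharmonic weight goes back to~\cite{Sj82}. Coburn, Hitrik, and Sj\"ostrand~\cite{CHS19} described the positive canonical transformations in the weighted setting, and deduced that certain Toeplitz operators with Gaussian symbols are bounded when their Weyl symbols are. In this paper we extend both of their theorems.

For a real quadratic form $\Phi$ on $\C^n$, put
$$
\Lambda_\Phi=\Big\{\Big(x,\frac2i\frac{\partial\Phi}{\partial x}(x)\Big);\ x\in\C^n\Big\}\subset\C^{2n}.
$$
Let $\Phi_j$ be a strictly plurisubharmonic quadratic form on $\C^{n_j}$, $j=1,2$, and let $\iota_j$ be the antilinear involution of $\C^{2n_j}$ fixing $\Lambda_{\Phi_j}$ pointwise. With $\sigma=d\xi\wedge dx$, we have the Hermitian forms $b_j(\nu,\mu)=\frac1i\sigma(\nu,\iota_j\mu)$. A canonical relation is a complex subspace $\cC\subset\C^{2n_1}\times\C^{2n_2}$ which is Lagrangian for the difference of the two symplectic forms. It is called positive relative to $(\Lambda_{\Phi_1},\Lambda_{\Phi_2})$ if
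$$
b_1(\nu,\nu)\ge b_2(\rho,\rho),\quad(\nu,\rho)\in\cC .
$$
We write $\Ker\cC=\{\rho;\,(0,\rho)\in\cC\}$, and $\cC(\Lambda)$ for the set of $\nu$ such that $(\nu,\rho)\in\cC$ for some $\rho\in\Lambda$. Our first result is the following.

\begin{theo}\label{T1}
A canonical relation $\cC$ is positive relative to $(\Lambda_{\Phi_1},\Lambda_{\Phi_2})$ if and only if the following two conditions hold:
\begin{itemize}
\item[(a)] $\cC(\Lambda_{\Phi_2})=\Lambda_\Phi$ for a plurisubharmonic quadratic form $\Phi\le\Phi_1$;
\item[(b)] $b_2(\rho,\rho)<0$ whenever $\rho\in\Ker\cC$ and $\iota_2\rho\notin\Ker\cC$.
\end{itemize}
\end{theo}

\remark If $\cC$ is the graph of a canonical transformation, then (b) is void and $\Lambda_\Phi$ is symplectic, so that $\Phi$ is strictly plurisubharmonic. This case is~\cite[Theorem 1.1]{CHS19}. In general (b) is needed, as is shown by the product of two strictly positive Lagrangian planes.

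\bigskip
We turn to Toeplitz operators, which are our main concern. Let $\Phi_0$ be a strictly plurisubharmonic quadratic form on $\C^n$, with Hermitian part $\herm(x)=(\Phi_0(x)+\Phi_0(ix))/2$. Let $k_x$, $x\in\C^n$, be the normalized reproducing kernels of the space $H_{\Phi_0}$ of entire functions in $L^2(e^{-2\Phi_0}L(dx))$. If a function $p$ satisfies
\begin{equation}\label{adm}
p\,|k_x|^2e^{-2\Phi_0}\in L^1(\C^n),\quad x\in\C^n,
\end{equation}
then the Toeplitz form $(\Top(p)u,v)=\int pu\overline v\,e^{-2\Phi_0}L(dx)$ is defined on the span of the $k_x$. We say that $\Top(p)$ is bounded, compact, or in the Schatten class $\cS_r$, if this form comes from such an operator. Here $\cS_\infty$ denotes the bounded operators. The Weyl symbol of $\Top(p)$ is
\begin{equation}\label{weyl}
a(x)=C_{\Phi_0}\int e^{-4\herm(x-y)}p(y)\,L(dy),
\end{equation}
where the kernel is normalized to have integral $1$. We regard $a$ as a function on $\Lambda_{\Phi_0}$, equipped with the symplectic volume.

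Berger and Coburn~\cite{BC} conjectured, under the stronger assumption $pk_x\in L^2(e^{-2\Phi_0}L(dx))$, that $\Top(p)$ is bounded exactly when $a$ is. (Under that assumption our notion of boundedness agrees with boundedness on the natural domain; see~\cite[Section 2]{L}.) The analogous questions for compactness and Schatten classes were raised in~\cite{BCI}. For general symbols the answers are negative. Looi~\cite{L} and Virtanen~\cite{V} disproved both implications, for boundedness and for compactness, and it is shown in~\cite{V} that the Schatten equivalence holds only for $r=2$.

The conjecture is known for nonnegative symbols~\cite{BC}, for symbols of bounded mean oscillation~\cite{BCI}, and for a single exponential $p=e^Q$, with $Q$ a quadratic polynomial whose principal part $Q^{(2)}$ satisfies
\begin{equation}\label{old}
\Re Q^{(2)}<\herm,\qquad\det\partial_x\partial_{\overline x}(2\Phi_0-Q^{(2)})\ne0 .
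\end{equation}
In the last case, the sufficiency of $a\in L^\infty$ is~\cite[Theorem 1.2]{CHS19} for homogeneous $Q$, and is due to Coburn, Hitrik, Sj\"ostrand, and White~\cite{CHSW} in general. The necessity and the compactness criterion were proved in~\cite{CHS24} for homogeneous $Q$, and by Xiong~\cite{X} in general.

We shall consider all symbols of the form
\begin{equation}\label{class}
p=\sum_{j=1}^NP_je^{Q_j},\qquad\deg P_j\le D,\quad\deg Q_j\le2,
\end{equation}
where $P_j$, $Q_j$ are complex polynomials in $x,\overline x$. After grouping terms, we may assume that $P_j\neq0$ and that $Q_j-Q_l$ is non-constant for $j\ne l$. Then, by Proposition~\ref{PB}, condition (\ref{adm}) holds if and only if there is $\theta\in[0,1)$ with
\begin{equation}\label{theta}
\Re Q_j^{(2)}\le2\theta\,\herm,\quad1\le j\le N .
\end{equation}
The first condition in (\ref{old}) corresponds to $\theta<1/2$. The following is the main result of the paper.

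\begin{theo}\label{T2}
Let $p$ be of the form {\rm(\ref{class})} and satisfy {\rm(\ref{adm})}. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\Top(p)$ is bounded;
\item[(ii)] $a\in L^\infty$;
\item[(iii)] $\sup_{x,y}|(\Top(p)k_y,k_x)|<\infty$.
\end{itemize}
The operator is compact if and only if $a$ vanishes at infinity. For $1\le r\le\infty$, we have $\Top(p)\in\cS_r$ if and only if $a\in L^r$, and with $\theta$ as in {\rm(\ref{theta})},
\begin{equation}\label{main}
\begin{gathered}
C_*^{-1}\|a\|_{L^r}\le\|\Top(p)\|_{\cS_r}\le C_*\|a\|_{L^r},\\
C_*=C(n,\theta)(N+D)^{10n+1}.
\end{gathered}
\end{equation}
\end{theo}

\remark Already for $p=e^Q$, Theorem~\ref{T2} doubles the admissible growth in (\ref{old}) and removes the determinant condition. In (\ref{main}) the terms of $p$ may be arbitrarily large and nearly cancel, so the estimate does not follow from the case $N=1$. A power of $N$ is unavoidable: the exponent cannot be smaller than $n$ (Section~\ref{S5}). We do not claim that $10n+1$ is optimal.

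\medskip
For a single exponential the constants can be made explicit.

\begin{theo}\label{T3}
Let $p=e^Q$, with $\deg Q\le2$, satisfy {\rm(\ref{theta})}, and assume that $a\in L^\infty$. Then
\begin{equation}\label{sharp}
2^{-n}\|a\|_{L^\infty}\le\|\Top(e^Q)\|\le\Big(1-\frac1{(2-\theta)^2}\Big)^{-n/2}\|a\|_{L^\infty}.
\end{equation}
The first constant is optimal for every $\theta$. The second cannot be replaced by a number smaller than $((2-\theta)/(2-2\theta))^{n/2}$, and is therefore asymptotically optimal as $\theta\to1$.
\end{theo}

Under (\ref{old}) we get $\|\Top(e^Q)\|\le(9/5)^{n/2}\|a\|_{L^\infty}$. At $\theta=1$ the integral (\ref{weyl}) still converges, but we shall see that $a$ may then be bounded and have an unbounded quantization. The restriction on the degree in (\ref{class}) is also optimal.

\begin{theo}\label{T4}
Let $n\ge4$ and $0<\delta<1$. There are a linear form $P$ and polynomials $Q$, $\widetilde Q$ of degrees $3$ and $4$, with real parts $\le\delta\herm$, such that
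\begin{itemize}
\item[(a)] $\Top(Pe^Q)$ is unbounded and has a bounded Weyl symbol;
\item[(b)] $\Top(Pe^{\widetilde Q})$ is bounded and has an unbounded Weyl symbol.
\end{itemize}
\end{theo}

\remark These symbols are given by elementary formulas, whereas the counterexamples of~\cite{L} are infinite sums of translated blocks and those of~\cite{V} come from category arguments. The two mechanisms, an operator which spreads out a coherent state and a Weyl symbol with a narrow peak, are those of~\cite{L}. We do not know whether (b) can occur in degree three.

\bigskip
Theorem~\ref{T1} is proved in Section~\ref{S2}, and the later sections are independent of it. In Section~\ref{S3} we show that the Bergman kernel of $\Top(p)$, if bounded, is concentrated near $N$ affine subspaces, uniformly in the coefficients of $p$. This is the main step. Theorems~\ref{T2} and~\ref{T3} follow in Section~\ref{S4}, and Section~\ref{S5} contains the examples and the proof of Theorem~\ref{T4}. Appendix~\ref{AA} gives the one-variable inequality behind Section~\ref{S3}, and Appendix~\ref{AB} discusses condition (\ref{adm}).

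\section{Positive canonical relations in the $H_\Phi$--setting}\label{S2}

In this section we prove Theorem~\ref{T1}. As in~\cite[Section 2]{CHS19}, we apply in each factor a map $(x,\xi)\mapsto(x,\xi-Ax)$, with $A$ symmetric, and a linear change of variables. These operations preserve positivity as well as (a) and (b), and they reduce us to $\Phi_j(x)=|x|^2/2$. In the coordinates $(x,\zeta)$, $\zeta=i\xi$, we then have $\Lambda_\Phi=\{\zeta=2\partial_x\Phi\}$ and
$$
\iota_j(x,\zeta)=(\overline\zeta,\overline x),\qquad b_j((x,\zeta),(x,\zeta))=|x|^2-|\zeta|^2 .
$$
Denote the points of $\cC$ by $(x,\zeta;y,\eta)$. Positivity means that
\begin{equation}\label{pos}
|\zeta|^2+|y|^2\le|x|^2+|\eta|^2\quad\hbox{on }\cC .
\end{equation}
Suppose that $X=(x,\eta)$ is injective on $\cC$, as it is when (\ref{pos}) holds. Since $\cC$ is Lagrangian, it is then given by $(\zeta,y)=f'(X)=MX$, where $f(X)=\frac12MX\cdot X$ and $M$ is symmetric. This parametrization is classical, see~\cite{N}. Now (\ref{pos}) says that $\|M\|\le1$. By Takagi's factorization, this is equivalent to
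\begin{equation}\label{psi}
\psi(x,\eta):=\Re f(x,\eta)-|\eta|^2/2\le|x|^2/2 .
\end{equation}
Notice that $\eta$ is a critical point of $\psi(x,\cdot)$ exactly when $y=\overline\eta$, that is, when $(y,\eta)\in\Lambda_{\Phi_2}$.

Assume first that $\cC$ is positive. The quadratic polynomial $\psi(x,\cdot)$ is bounded above. It therefore attains its maximum, and all its critical points are maxima. The function $\Phi(x)=\max_\eta\psi(x,\eta)$ is a quadratic form, and $\Phi\le\Phi_1$. It is plurisubharmonic, being a supremum of pluriharmonic functions. At a maximum point we have $2\partial_x\Phi=f'_x=\zeta$, and (a) follows.

If $\rho=(y,\eta)\in\Ker\cC$, then $M(0,\eta)=(0,y)$ and $b_2(\rho,\rho)\le0$. In the case of equality, the contraction $M$ preserves the norm of $(0,\eta)$, so that $\overline MM(0,\eta)=(0,\eta)$. Hence $M(0,\overline y)=(0,\overline\eta)$, which means that $\iota_2\rho\in\Ker\cC$. This proves (b).

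Conversely, assume (a) and (b). We claim that
\begin{equation}\label{fiber}
(0,\zeta;\rho)\in\cC\ \Longrightarrow\ b_2(\rho,\rho)\le0 .
\end{equation}
Put $K=\Ker\cC$. The projection of $\cC$ to the second factor is the symplectic orthogonal $K^\sigma$, and $K\subset K^\sigma$. By (b), the form $b_2$ is $\le0$ on $K$, and its null vectors $\mu\in K$ satisfy $\iota_2\mu\in K$. As $\rho\in K^\sigma$, we have $b_2(\rho,\mu)=0$ for such $\mu$. We can therefore write $\rho=\rho_0+\widetilde\rho$, with $\rho_0\in K$ and $b_2(\widetilde\rho,K)=0$. Both $\widetilde\rho$ and $\iota_2\widetilde\rho$ belong to $K^\sigma$, so $\widetilde\rho=\rho'+i\rho''$ with $\rho',\rho''\in\Lambda_{\Phi_2}\cap K^\sigma$.

Choose $\nu''$ with $(\nu'',\rho'')\in\cC$, and let $\nu'=(0,\zeta)-i\nu''$. Then $(\nu',\rho')\in\cC$. By (a), $\nu'$ and $\nu''$ are points of $\Lambda_\Phi$, and their base points are of the form $x'$ and $ix'$. We get
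$$
b_2(\rho,\rho)\le b_2(\widetilde\rho,\widetilde\rho)=-2\sigma(\rho',\rho'')=-2\sigma(\nu',\nu'')=-8\,\Phi''_{x\overline x}\overline{x'}\cdot x'\le0,
$$
which is (\ref{fiber}).

If $x=\eta=0$ at a point of $\cC$, then $y=0$ by (\ref{fiber}). Thus $(0,\zeta)\in\Lambda_\Phi$, and $\zeta=0$. So $\cC$ has a generating function $f$ as above. By (\ref{fiber}) we have $\|f''_{\eta\eta}\|\le1$, and $\psi(x,\cdot)$ is concave. By (a), this function has a critical point, at which $\zeta=2\partial_x\Phi(x)$. Euler's relation gives the critical value $\frac12\Re(\zeta\cdot x+y\cdot\eta)-|\eta|^2/2=\Phi(x)$. Hence $\psi\le\Phi\le\Phi_1$, which is (\ref{psi}). This proves Theorem~\ref{T1}.

\section{Concentration of Bergman kernels}\label{S3}

As in~\cite{CHSW,CHS24}, we study $\Top(p)$ through its action on coherent states. Multiplication by the exponential of a holomorphic quadratic form and a linear change of variables reduce us to $\Phi_0(x)=|x|^2/2$. We then pass to $L^2(\R^n)$ by the Bargmann transform, see~\cite[Chapters 1, 2]{F}. The phase space becomes $\R^{2n}$, with $\herm=|\rho|^2/4$. Up to unimodular factors, the $k_x$ become
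$$
\phi_\rho(y)=\pi^{-n/4}e^{-|y-x|^2/2+i\xi\cdot y},\qquad\rho=(x,\xi)\in\R^{2n},
$$
and we have $\int|(f,\phi_\rho)|^2d\rho=(2\pi)^n\|f\|^2$. The Toeplitz form and the Weyl symbol are
$$
(\Top(p)f,g)=(2\pi)^{-n}\int p(\rho)(f,\phi_\rho)(\phi_\rho,g)\,d\rho,\qquad a=\pi^{-n}e^{-|\cdot|^2}*p .
$$

Let $J(x,\xi)=(\xi,-x)$. For $Z=u+ik\in\C^{2n}$, with $u,k$ real, set
$$
e_Z(\rho)=2^n\exp\big(-|\rho-u|^2-2ik\cdot\rho+ik\cdot u\big),
$$
and let $E_Z=e_Z^w$ be the Weyl quantization. A Gaussian integration shows that, up to a unimodular factor, $E_Z$ is the rank one operator
\begin{equation}\label{rank}
f\mapsto(f,\phi_\alpha)\phi_\beta,\qquad\alpha=u-Jk,\quad\beta=u+Jk .
\end{equation}
For real $Z$ it is the orthogonal projection onto $\phi_Z$. Writing $\langle b,c\rangle=(2\pi)^{-n}\int b\overline c\,d\rho$, we also have
\begin{equation}\label{gram}
\tr(E_YE_Z^*)=\langle e_Y,e_Z\rangle=e^{Z\cdot\overline Y-|Z|^2/2-|Y|^2/2}.
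\end{equation}
Define
\begin{equation}\label{FG}
F(Z)=e^{-|Z|^2/2}G(Z),\qquad G(Z)=(2\pi)^{-n}\int p(\rho)e^{Z\cdot\rho-|\rho|^2/2}\,d\rho .
\end{equation}
By (\ref{rank}) and (\ref{gram}), $|F(Z)|=|(\Top(p)\phi_\alpha,\phi_\beta)|$, and a bounded operator $T$ represents the Toeplitz form exactly when $\tr(TE_Z^*)=F(Z)$ for all $Z$. Since $a=(2\pi)^{-n}\int p(\rho)e_\rho\,d\rho$, Fubini's theorem and (\ref{adm}) give
\begin{equation}\label{Fa}
F(Z)=\langle a,e_Z\rangle,
\end{equation}
with absolute convergence. So far only (\ref{adm}) has been used.

Now let $p$ satisfy (\ref{class}) and (\ref{theta}). Write $Q_j^{(2)}(\rho)=-B_j\rho\cdot\rho$ with $B_j$ symmetric, so that $\Re B_j\ge-\theta/2$, and put
$$
M_j=(1+2B_j)^{-1},\quad A_j=1-(1+B_j)^{-1},\quad S_j=\Im A_j,\quad s=\frac1{2-\theta}<1 .
$$
Then $(1+A_j)M_j=1-A_j$. Since $\Re(1+B_j)\ge1/(2s)$, we have $|(1-s(1+B_j))v|\le s|(1+B_j)v|$ for all $v$, that is, $\|A_j-(1-s)\|\le s$. Therefore
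\begin{equation}\label{mat}
\|A_j\|\le1,\qquad\|S_j\|\le s,\qquad\|M_j\|\le(1-\theta)^{-1}.
\end{equation}
Computing the Gaussian integrals in (\ref{FG}), we find
\begin{equation}\label{G}
G=\sum_{j=1}^NR_je^{f_j},\qquad f_j(Z)=\tfrac12M_jZ\cdot Z+\ell_j\cdot Z,
\end{equation}
where $\ell_j\in\C^{2n}$ and the $R_j$ are holomorphic polynomials of degree $\le D$.

\begin{prop}\label{P1}
Assume that $F$ is bounded. There are $c_1,\dots,c_N\in\R^{2n}$ and $R\le C(n,\theta)(N+D)^5$ such that, with $\omega(Z)=2^{-|Z|}$ and
$$
\Gamma=\bigcup_{j=1}^N\{u+ik;\ |k-S_ju-c_j|\le R\},
$$
we have
\begin{equation}\label{conc}
|F|\le C_n\,\omega*(1_\Gamma|F|)\quad\hbox{on }\C^{2n}.
\end{equation}
\end{prop}

\begin{proof}
Let $w_j=f_j'(Z)-\overline Z$. We have
$$
(1+A_j)w_j=2ik-2A_ju+(1+A_j)\ell_j .
$$
Put $c_j=-\frac12\Im((1+A_j)\ell_j)$. Taking imaginary parts and using $\|1+A_j\|\le2$, we get
\begin{equation}\label{wj}
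|w_j|\ge|k-S_ju-c_j| .
\end{equation}
Let
$$
\Omega=8000\big(1+(1-\theta)^{-1}\big)(N+D)^{9/2},\qquad R_0=(2nN)^{1/2}\Omega,\qquad R=R_0+2,
$$
and let $\Gamma_0$ be defined as $\Gamma$, with $R_0$ in place of $R$.

Fix $Z\notin\Gamma_0$. For $w\ne0$ and a uniformly distributed unit vector $e\in\C^{2n}$, the probability that $|w\cdot e|^2<\epsilon|w|^2$ is $1-(1-\epsilon)^{2n-1}<2n\epsilon$. Taking $\epsilon=1/(2nN)$ and using (\ref{wj}), we find a unit vector $e$ with $|w_j\cdot e|\ge\Omega$ for all $j$. Consider
$$
h(t)=G(Z+te)\,e^{-t\overline Z\cdot e-|Z|^2/2},\qquad|h(t)|=|F(Z+te)|\,e^{|t|^2/2},\quad t\in\C .
$$
By (\ref{G}), $h=\sum r_je^{\varphi_j}$, where $\deg r_j\le D$ and the $\varphi_j$ are polynomials of degree $\le2$, with $\varphi_j'(0)=w_j\cdot e$ and $|\varphi_j''|\le(1-\theta)^{-1}$. Proposition~\ref{PA} applies, and since $e^{1/2}<2$ it gives
\begin{equation}\label{step}
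|F(Z)|\le\frac14\sup_{|Y-Z|\le1}|F(Y)|,\qquad Z\notin\Gamma_0 .
\end{equation}

Now let $Z$ be arbitrary. As $F$ is bounded, the function $Y\mapsto\omega(Z-Y)|F(Y)|$ attains its maximum $\mu$. If it does so outside $\Gamma_0$, then (\ref{step}) gives $\mu\le\mu/2$, so that $\mu=0$. In all cases,
$$
|F(Z)|\le\sup_{Y\in\Gamma_0}\omega(Z-Y)|F(Y)| .
$$
The mean value inequality for the entire function $W\mapsto G(Y+W)e^{-\overline Y\cdot W}$ gives $|F(Y)|\le C_n\int_{|W|\le1}|F(Y+W)|\,L(dW)$. Here $Y+W\in\Gamma$ when $Y\in\Gamma_0$, and (\ref{conc}) follows.
\end{proof}

\section{Applications to Toeplitz operators}\label{S4}

The Weyl symbol is recovered from $F$ by integrating in $k$ with $u$ fixed, while Schur's test for the operator involves integrals with $u\pm Jk$ fixed. The set $\Gamma$ has sections of finite volume in all three directions. For a measurable function $m\ge0$ on $\C^{2n}$, we therefore introduce
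$$
V(m)=\sup_{u\in\R^{2n},\ \epsilon\in\{0,\pm1\}}\int m(u+\epsilon Jk+ik)\,dk,
$$
and write $L^r(m)=L^r(m\,L(dZ))$. The next estimates are a form of the Schur test for Gabor matrices concentrated along a graph, as used in~\cite{CGNR}.

\begin{prop}\label{P2}
Let $V=V(m)<\infty$ and $1\le r\le\infty$. With $C$ depending only on $n$, we have
\begin{equation}\label{ana}
\|\langle b,e_Z\rangle\|_{L^r(m)}\le CV^{1/r}\|b\|_{L^r},\qquad\|\tr(TE_Z^*)\|_{L^r(m)}\le CV^{1/r}\|T\|_{\cS_r}.
\end{equation}
The function $b_H=\int He_Z\,m\,L(dZ)$ and the weakly defined operator $T_H=\int HE_Z\,m\,L(dZ)$ satisfy
\begin{equation}\label{syn}
\|b_H\|_{L^r}+\|T_H\|_{\cS_r}\le CV^{1-1/r}\|H\|_{L^r(m)}.
\end{equation}
\end{prop}

\begin{proof}
Integrating first in $k$, with $u$, $\alpha$ or $\beta$ fixed, and using the Cauchy--Schwarz inequality, we get
$$
\int|e_Z(\rho)|\,m\,L(dZ)\le CV,\qquad\int|(f,\phi_\alpha)(\phi_\beta,g)|\,m\,L(dZ)\le(2\pi)^nV\|f\|\,\|g\| .
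$$
This proves (\ref{syn}) for $r=\infty$. After expanding $T$ in its singular value decomposition, it also proves (\ref{ana}) for $r=1$. The other two endpoint cases hold because $\|e_Z\|_{L^1}=(2\pi)^n$ and $\|E_Z\|_{\cS_1}=1$. The remaining cases follow by complex interpolation.
\end{proof}

We can now prove Theorem~\ref{T2}. Each of the conditions $a\in L^r$, $\Top(p)\in\cS_r$ implies that $F$ is bounded, which is condition (iii). Assume then that $F$ is bounded, let $\Gamma$ be given by Proposition~\ref{P1}, and put $m=\omega*1_\Gamma>0$. By (\ref{mat}), $\|(1-\epsilon S_jJ)^{-1}\|\le(1-s)^{-1}$ for $\epsilon=0,\pm1$. Moreover $V$ is invariant under translations. Hence
\begin{equation}\label{vol}
V(1_\Gamma),\,V(m)\le V_0:=C_nN\Big(\frac R{1-s}\Big)^{2n}\le C(n,\theta)(N+D)^{10n+1}.
\end{equation}

Let $H=\pi^{-2n}F/m$. By (\ref{conc}), $H$ is bounded. For $r<\infty$, H\"older's inequality and (\ref{conc}) give $|F|^rm^{1-r}\le C_n^r\,\omega*(1_\Gamma|F|^r)$. Thus
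\begin{equation}\label{H}
\|H\|_{L^r(m)}\le C\|F\|_{L^r(1_\Gamma)},\qquad1\le r\le\infty .
\end{equation}
In particular, $b_H$ is a bounded function and $T_H$ is a bounded operator. The entire function $G$ is $O(e^{|Z|^2/2})$, so it satisfies the reproducing formula $G(Z)=\pi^{-2n}\int G(Y)e^{Z\cdot\overline Y-|Y|^2}L(dY)$. In view of (\ref{gram}), this says that
$$
\tr(T_HE_Z^*)=\langle b_H,e_Z\rangle=F(Z).
$$
Therefore $\Top(p)=T_H$. Taking $u=0$ in (\ref{Fa}), we also see that the integrable function $(a-b_H)e^{-|\rho|^2}$ has vanishing Fourier transform, so that $a=b_H$. This proves the equivalence of (i), (ii), (iii). Combining (\ref{syn}), (\ref{H}) and (\ref{ana}), we obtain
$$
\max\big(\|a\|_{L^r},\|\Top(p)\|_{\cS_r}\big)\le CV_0^{1-1/r}\,V_0^{1/r}\min\big(\|a\|_{L^r},\|\Top(p)\|_{\cS_r}\big),
$$
and (\ref{main}) follows from (\ref{vol}).

It remains to discuss compactness. If $\Top(p)$ is compact, then $F$ vanishes at infinity, since $\phi_\rho\to0$ weakly as $\rho\to\infty$. If $a$ vanishes at infinity, then (\ref{Fa}) shows that $F(u+ik)\to0$ as $u\to\infty$, uniformly in $k$. In both cases $1_\Gamma F$ vanishes at infinity. For every $\epsilon>0$, (\ref{conc}) then gives $|F|\le\epsilon m+C_\epsilon\omega$. We may thus write $H=H_1+H_2$, with $|H_1|\le\epsilon$ and $H_2\in L^1(m)$. Here $T_{H_2}$ is of trace class and $b_{H_2}$ vanishes at infinity, while $T_{H_1}$ and $b_{H_1}$ have norms $O(\epsilon V_0)$ in $\cS_\infty$ and $L^\infty$. So $\Top(p)$ is compact and $a$ vanishes at infinity. This proves Theorem~\ref{T2}.

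\bigskip
We next prove (\ref{sharp}). We shall use the following fact from~\cite[Proposition 5.11]{H95}, see also~\cite[Section 4]{CHS19}: if $S$ is real symmetric and $\det(1+JS)\ne0$, then
\begin{equation}\label{unit}
|\det(1+JS)|^{1/2}\,(e^{-iS\rho\cdot\rho})^w\ \hbox{ is unitary on }L^2(\R^n).
\end{equation}
Exact, less explicit, formulas for the norms of quantized integrable Gaussians are given in~\cite{DK,Vi}.

We drop the index $j$. The symbol $a$ is the exponential of a quadratic polynomial with principal part $-A\rho\cdot\rho$. Being bounded, $|a|$ attains its maximum. A translation of $p$ amounts to a unitary conjugation, so we may assume that the maximum is at $0$. After multiplication by a constant,
$$
a(\rho)=e^{-A\rho\cdot\rho+i\ell\cdot\rho},\qquad\ell\in\R^{2n},\quad\Re A\ge0,\quad\|a\|_{L^\infty}=1 .
$$
By (\ref{Fa}) and (\ref{mat}),
$$
\|\Top(p)\|\ge|F(-i\ell/2)|=|\det(1+A)|^{-1/2}\ge2^{-n}.
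$$
For the upper bound, we observe that $e^{-(\Re A)\rho\cdot\rho+i\ell\cdot\rho}=\int e^{i\lambda\cdot\rho}\,d\mu(\lambda)$ for a probability measure $\mu$ on $\R^{2n}$. We also have $(e^{i\lambda\cdot\rho}b)^w=Ub^wU$, where $U=(e^{i\lambda\cdot\rho/2})^w$ is unitary. Hence (\ref{unit}) gives $\|\Top(p)\|\le|\det(1+JS)|^{-1/2}$, with $S=\Im A$. The eigenvalues of $JS$ come in pairs $\pm\mu_l$, with $|\mu_l|\le s$, so $|\det(1+JS)|\ge(1-s^2)^n$. This proves (\ref{sharp}).

\section{Examples and optimality}\label{S5}

\noindent{\it Example.} Let $\Pi_l$ be the projection onto the homogeneous polynomials of degree $l$ in $H_{\Phi_0}$, $\Phi_0=|x|^2/2$. For $0<\gamma<1$, the operator $T_\gamma=\sum_l\gamma^l\Pi_l$ has the Toeplitz symbol $\gamma^{-n}e^{(1-1/\gamma)|x|^2}$, for which $\theta=0$. Its norm is $1$, and its Weyl symbol at the origin is
$$
2^n(1+\gamma)^{-n}=2^n\sum_l(-\gamma)^l\tr\Pi_l .
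$$
Letting $\gamma\to0$, we see that the first constant in (\ref{sharp}) is optimal.

Next take $\gamma_j=j\epsilon$, $1\le j\le N$, and choose $d_j=O_N(\epsilon^{1-N})$ such that $\sum_jd_j\gamma_j^l=(-1)^l$ for $0\le l<N$. As $\epsilon\to0$, the operator $\sum d_jT_{\gamma_j}$ tends in trace norm to the truncated parity $\sum_{l<N}(-1)^l\Pi_l$, an operator of the kind used in~\cite{V}. Its norm tends to $1$, and its Weyl symbol at $0$ tends to $2^n\binom{N+n-1}n$. Thus (\ref{main}) requires $C_*\ge N^n/n!$, even for $D=\theta=0$.

\medskip\noindent{\it Example.} Let $S_0\rho\cdot\rho=2x\cdot\xi$, so that $S_0^2=1$, and for $0\le t\le1$ let
$$
p=e^{-B\rho\cdot\rho},\qquad B=\frac{itS_0-t^2}{1+t^2}.
$$
Then $\theta=2t^2/(1+t^2)$ and $A=itS_0$. For $t<1$, (\ref{unit}) gives
$$
\frac{\|\Top(p)\|}{\|a\|_{L^\infty}}=(1-t^2)^{-n/2}=\Big(\frac{2-\theta}{2-2\theta}\Big)^{n/2},
$$
which completes the proof of Theorem~\ref{T3}. For $t=\theta=1$, the symbol $a$ is a nonzero multiple of $e^{-2ix\cdot\xi}$. It is bounded, but $a^wf$ is the constant function $cf(0)$, with $c\neq0$, so $a^w$ is not bounded on $L^2$.

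\bigskip
We come to the proof of Theorem~\ref{T4}. We may take $n=4$, since further variables can be left idle. Let $(t,v,\tau,x)$ be the coordinates in $\R^4$, let $\xi$ be dual to $x$, and fix $\gamma>0$ with $4\gamma^2\le\delta$. The symbols below depend only on $(t,v,\tau,x,\xi)$, and their Weyl symbols $a$ grow at most linearly. By (\ref{Fa}), $\Top(p)$ is bounded if and only if $a^w$ is. The latter is a direct integral, over $(t_0,v_0,\tau_0)\in\R^3$, of the operators $a(t_0,v_0,\tau_0,\cdot,\cdot)^w$ on $L^2(\R)$. Their matrix elements between Schwartz functions are continuous in $(t_0,v_0,\tau_0)$, so $a^w$ is bounded exactly when all of them are uniformly bounded. The letter $c$ denotes positive constants.

\medskip\noindent
(a) Let
$$
p=t\exp\big(\gamma^2t^2-\xi^2+2i\gamma tv+2i\tau(\gamma tx-v\xi)\big).
$$
We perform the Gaussian integrations in $x$, $\xi$ and $v$, in this order. With $d=1+\tau^2/2$ and $w=\gamma t-\tau\xi_0/2$, we get
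\begin{equation}\label{cubic}
a(t_0,v_0,\tau_0,x_0,\xi_0)=c\iint\frac t{\sqrt d}\,e^{-(t-t_0)^2-(\tau-\tau_0)^2}\,e^{2i\gamma t\tau x_0+E}\,\chi\,dt\,d\tau .
\end{equation}
Here $\chi=\exp(-v_0^2(1-1/d)+2iv_0w/d)$ satisfies $|\chi|\le1$, and
\begin{align*}
E&=\gamma^2t^2(1-\tau^2)-\frac{\xi_0^2}2-\frac{w^2}d\\
&=-\frac{1+\tau^2}{2+\tau^2}\Big(\xi_0-\frac{\gamma t\tau}{1+\tau^2}\Big)^2-\frac{\gamma^2t^2\tau^4}{1+\tau^2}.
\end{align*}
For $|\tau|\le1/2$ the derivative of $\tau/(1+\tau^2)$ is bounded below by a positive constant, so $\int_{|\tau|\le1/2}e^E\,d\tau\le C/|t|$. For $|\tau|\ge1/2$ we have $E\le-ct^2$. It follows from (\ref{cubic}) that $a$ is bounded.

Let $T=a(t_0,0,0,\cdot,\cdot)^w$, with $t_0$ large and positive. In this case $\chi=1$. Applying (\ref{rank}) with $\alpha=0$, $\beta=(0,\lambda)$, and integrating in $x_0$, we find that $|(T\phi_0,\phi_{(0,\lambda)})|$ is the modulus of
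$$
c\iiint\frac t{\sqrt d}\,e^{-(t-t_0)^2-\tau^2+E-(\gamma t\tau-\lambda/2)^2-(\xi_0-\lambda/2)^2}\,dt\,d\tau\,d\xi_0 .
$$
The region $t<0$ contributes $O(e^{-t_0^2})$, and for $t>0$ the integrand is positive. Let $|\lambda|\le t_0^{1/2}$, and consider the region
$$
|t-t_0|\le1,\qquad|\gamma t\tau-\lambda/2|\le1,\qquad|\xi_0-\lambda/2|\le1 .
$$
Its volume is $\asymp1/t_0$, and there $\tau=O(t_0^{-1/2})$ and $E=O(1)$. Hence $|(T\phi_0,\phi_{(0,\lambda)})|\ge c$ for $|\lambda|\le t_0^{1/2}$. Plancherel's theorem gives $\int|(f,\phi_{(0,\lambda)})|^2d\lambda\le C\|f\|^2$, and we conclude that $\|T\phi_0\|\ge ct_0^{1/4}$. Thus $\Top(p)$ is unbounded.

\medskip\noindent
(b) Let
$$
p=t\exp\big(\gamma^2t^2-x^2-\xi^2-\tau^2v^2+2i\gamma tv+2\sqrt2\,i\gamma t\tau x\big).
$$
Now put $d=1+\tau^2$ and $\chi=\exp(-v_0^2(1-1/d)+2i\gamma tv_0/d)$. The same integrations give
$$
a=c\,e^{-(x_0^2+\xi_0^2)/2}\iint\frac t{\sqrt d}\,e^{-(t-t_0)^2-(\tau-\tau_0)^2-\gamma^2t^2\tau^4/d}\,e^{\sqrt2\,i\gamma t\tau x_0}\,\chi\,dt\,d\tau .
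$$
Therefore $a(t_0,0,0,0,0)\ge ct_0^{1/2}$ for large $t_0$, and $a$ is unbounded. On the other hand, the substitution $\lambda=\sqrt2\gamma t\tau$ shows that
$$
a=e^{-(x_0^2+\xi_0^2)/2}\int g(\lambda)e^{i\lambda x_0}\,d\lambda,
$$
where $g\in L^1$ is bounded uniformly in $(t_0,v_0,\tau_0)$. For $T=a(t_0,v_0,\tau_0,\cdot,\cdot)^w$ and $\alpha,\beta$ as in (\ref{rank}), we get
$$
|(T\phi_\alpha,\phi_\beta)|\le C\int e^{-|u|^2/3-|2k+(\lambda,0)|^2/6}\,d\lambda\le C'e^{-|\alpha+\beta|^2/12}.
$$
By Schur's test the operators $T$ are uniformly bounded, so $\Top(p)$ is bounded. This proves Theorem~\ref{T4}.

\appendix
\section{An inequality for sums of Gaussians}\label{AA}

We show here that a short sum of rapidly varying Gaussians cannot be close to its maximum at the center of a disc. The proof rests on the classical Frobenius factorization of a differential operator by Wronskians. Wronskians are used in a related way to count zeros in~\cite{VP}.

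\begin{prop}\label{PA}
Let $h=\sum_{j=1}^Nr_je^{\varphi_j}$, where $r_j$, $\varphi_j$ are polynomials in $t\in\C$, with $\deg r_j\le D$ and $\deg\varphi_j\le2$. Assume that for all $j$,
$$
|\varphi_j''|\le K,\qquad|\varphi_j'(0)|\ge\Omega:=8000(1+K)(N+D)^{9/2}.
$$
Then $|h(0)|\le\frac18\sup_{|t|\le1}|h(t)|$.
\end{prop}

\begin{proof}
Let $\nu=N+D$, and normalize so that $\sup_{|t|\le1}|h|=1$. Discarding terms and changing the $r_j$ by constant factors, we may assume that the functions $g_j=r_je^{\varphi_j}$ are linearly independent. The Wronskian of $g_1,\dots,g_j$ is
$$
W_j=w_je^{\varphi_1+\dots+\varphi_j},
$$
where $w_j\ne0$ is a polynomial of degree $\le jD+j(j-1)/2\le\nu^2/2$. Put $W_0=w_0=1$. The monic operator $L_j$ of order $j$ which annihilates $g_1,\dots,g_j$ is $L_jf=W(g_1,\dots,g_j,f)/W_j$. Since $L_{j-1}g_j=W_j/W_{j-1}$, we have $L_j=(\partial_t-u_j)L_{j-1}$, where
$$
u_j=\varphi_j'+\frac{w_j'}{w_j}-\frac{w_{j-1}'}{w_{j-1}} .
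$$
In particular, $(\partial_t-u_N)\cdots(\partial_t-u_1)h=0$.

The polynomials $w_j$ have at most $\nu^3/2$ zeros altogether. Let $\epsilon=\nu^{-3/2}/100$. Comparing areas, we find $t_0$ with $|t_0|\le1/40$ at distance at least $2\epsilon$ from all these zeros. With $\lambda_j=\varphi_j'(0)$, we have $|u_j-\lambda_j|\le K+\nu^2/\epsilon$ on the disc $|t-t_0|\le\epsilon$. Write
$$
\partial_t-u_j=-\lambda_j(1-X_j),\qquad X_j=\lambda_j^{-1}\big(\partial_t-(u_j-\lambda_j)\big),
$$
so that
\begin{equation}\label{prod}
(1-X_N)\cdots(1-X_1)h=0 .
\end{equation}
Let $\epsilon/N\le r\le\epsilon$. By Cauchy's inequality, $X_j$ maps the bounded holomorphic functions on the disc $|t-t_0|<r$ to those on $|t-t_0|\le r-\epsilon/N$, with norm at most
$$
\frac{N/\epsilon+K+\nu^2/\epsilon}\Omega\le\frac1{40N}.
$$
Expanding (\ref{prod}) and applying this bound to each factor, we obtain
$$
|h(t_0)|\le\Big(1+\frac1{40N}\Big)^N-1<\frac1{39}.
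$$
Finally, $|h'|\le40/39$ on $|t|\le1/40$, so $|h(0)-h(t_0)|\le1/39$. The result follows.
\end{proof}

\section{The integrability condition}\label{AB}

\begin{prop}\label{PB}
Let $p$ be as in {\rm(\ref{class})}, with $P_j\ne0$ and $Q_j-Q_l$ non-constant for $j\ne l$. Then {\rm(\ref{adm})} holds if and only if $\Re Q_j^{(2)}<2\herm$ on $\C^n\setminus0$, for every $j$.
\end{prop}

\begin{proof}
In the coordinates of Section~\ref{S3}, (\ref{adm}) says that $p\,e^{-|\rho|^2/2+\ell\cdot\rho}\in L^1$ for all $\ell\in\R^{2n}$. The sufficiency is clear. For the necessity, fix $j$ and choose a real direction $e$ with $\partial_e(Q_j-Q_l)\not\equiv0$ for all $l\ne j$. Each operator $\partial_e-\partial_eQ_l$ preserves the form of the terms of $p$. A high power of it annihilates the $l$th term, and it never annihilates a nonzero term $Pe^{Q_j}$. Thus a differential operator with polynomial coefficients maps $p$ to $Pe^{Q_j}$ for some polynomial $P\ne0$. With $q=Q_j-|\rho|^2/2$, it follows that $Pe^{q+\ell\cdot\rho}$ is a tempered distribution for every $\ell$.

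Suppose that $\Re q^{(2)}(\rho_0)\ge0$ for a unit vector $\rho_0$. Then $\Re q\ge-C_0t$ on the unit ball centered at $t\rho_0$, for $t\ge1$. Take $\ell=(C_0+1)\rho_0$, and test against $\overline Pe^{-i\Im q}\chi(\rho-t\rho_0)$, where $0\le\chi\in C_0^\infty$ is nonzero and supported in the unit ball. The Schwartz seminorms of this function grow polynomially in $t$, while the pairing is at least
$$
ce^t\int|P(\rho+t\rho_0)|^2\chi(\rho)\,d\rho\ge c'e^t .
$$
The last inequality holds because translations do not change the top order coefficients of $P$. This is a contradiction.
\end{proof}

\end{document}
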